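\documentclass[journal,onecolumn,10pt]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\DT}{D_{\mathrm{T}}}
\newcommand{\DK}{D_{\mathrm{KL}}}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\mk}{\leftrightarrow}

\begin{document}
\title{Rate-Distortion-Perception Theory for General Transport Costs and Divergences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the distortion-rate-perception tradeoff of a memoryless source under a sequence-level perception constraint with limited common randomness, for every distortion measure that is integrable under two independent source draws. When perception is measured by optimal transport with a general cost, the tradeoff has a single-letter formula. Such a formula was previously known only for the squared error paired with the squared Wasserstein-2 distance. When perception is measured by any divergence obeying the data processing inequality, the tradeoff is an optimized average of one single-letter function, up to an error that vanishes uniformly in the divergence. This gives single-letter answers for relative entropy, all R\'enyi divergences, and total variation. The formulas are evaluated for Gaussian and binary sources. In the binary case, universal representations can fail to exist even without common randomness.
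\end{abstract}

\begin{IEEEkeywords}
Common randomness, data processing inequality, information spectrum, lossy source coding, optimal transport, rate-distortion-perception theory, R\'enyi divergence, soft covering, universal representation.
\end{IEEEkeywords}

\section{Introduction}

A lossy source code describes an i.i.d. sequence $X^n=(X(1),\ldots,X(n))$ with marginal $p$ by $nR$ nats, from which a reconstruction $\hat X^n$ is formed. For a distortion measure $d$, the least average distortion attainable with long blocks is Shannon's distortion-rate function
\begin{align}
D(R):=\inf\{\E[d(X,\hat X)]:\ p_X=p,\ I(X;\hat X)\le R\}.\label{eq:shannon}
\end{align}
A reconstruction with low distortion may still look nothing like a sample of the source. Blau and Michaeli \cite{BM19} therefore added to \eqref{eq:shannon} the constraint $\phi(p,p_{\hat X})\le P$, where $\phi$ measures the discrepancy between two distributions. Their function is the operational limit when perception is assessed one symbol at a time \cite{TW21,CYW22}. To control the dependence between reconstructed symbols as well, one imposes the sequence-level constraint
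\begin{align}
\frac1n\phi(p^n,p_{\hat X^n})\le P.\label{eq:seq}
\end{align}
The limit then depends on the rate $C$ of the randomness shared by the two terminals \cite{SLY15,Wagner22}.

Qu, Chen, Yu, and Xu \cite{QCYX25} found this limit for all $(R,C,P)$ when $d$ is the squared error and $\phi$ is the squared Wasserstein-2 distance. They left other measures open and doubted that a generic divergence could be single-letterized. The recent overview \cite{CK26} lists theirs as the only solved case, and the later results known to us \cite{ZCOW26,WSL26,ZHC26} stay in the quadratic setting.

We solve the problem for a general distortion measure and for both standard families of perception measures.
\begin{enumerate}
\item Theorem \ref{thm:T} gives a single-letter formula for every additive transport cost, and for every monotone function of such a cost. It contains the main theorem of \cite{QCYX25} and covers Wasserstein distances of all orders.
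\item Theorem \ref{thm:D} covers every divergence that obeys the data processing inequality, with any scaling of the budget in $n$. The source and the distortion measure enter only through one single-letter function, which is the same for all divergences.
\end{enumerate}

Several ingredients come from earlier work. The code uses soft covering \cite{Cuff13} at the two rates $R$ and $R+C$, as in \cite{SLY15,Wagner22,QCYX25}. A perceptually perfect companion of the reconstruction appears in the interpolation decoder of \cite{FMM21,QCYX25}; we keep it as a free auxiliary variable and dispense with the interpolation. Approximate marginals are corrected to exact ones in \cite{SLY15,Wagner22,ZHC26}. The relative entropy of a codebook whose rate is too low for soft covering is studied in \cite{YT19}. Our converse combines spectrum slicing \cite{Han03} with a change of measure in the spirit of \cite{TW20}.

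Section \ref{sec:review} sets up the problem and recalls what is known. Section \ref{sec:main} states the coding theorems, Section \ref{sec:ex} evaluates them, and Section \ref{sec:concl} concludes. The longer proofs are in the appendices.

Notation: Information is measured in nats. We write $[m]:=\{1,\ldots,m\}$, $(a)_+:=\max\{a,0\}$, and $\ln^+a:=(\ln a)_+$, and use $\wedge$ and $\vee$ for minimum and maximum. Relative entropy is $\KL(\cdot\|\cdot)$ and binary entropy is $H_b$. Inequalities between measures hold setwise. The symbol $\dd\nu/\dd\mu$ denotes the ratio of the densities with respect to $\mu+\nu$, so it equals $\infty$ on the singular part of $\nu$. We put $d_n(x^n,\hat x^n):=\frac1n\sum_td(x(t),\hat x(t))$, and define $c_n$ from $c$ likewise. For a random element $A$ of the source alphabet and a finite-valued $U$, let
\begin{align}
\Delta(A):=\KL(p_A\|p),\qquad \Delta(A|U):=\sum_up_U(u)\KL(p_{A|U=u}\|p)=\Delta(A)+I(A;U).
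\end{align}
For a block $A^n$, the same symbols are used with $p^n$ in place of $p$.

\section{Problem Definition and Literature Review}\label{sec:review}

The source and the reconstruction take values in a Polish space $\mathcal X$. The distortion measure is any Borel function $d:\mathcal X^2\to[0,\infty]$ such that
\begin{align}
\bar d:=\iint d(x,\hat x)\,p(\dd x)\,p(\dd\hat x)<\infty.\label{eq:dbar}
\end{align}
This is assumed throughout. For the squared error it is the condition $\E[\|X\|^2]<\infty$ of \cite{QCYX25}.

Let $R\in[0,\infty)$ and $C\in[0,\infty]$. An $(n,R,C)$ \emph{system} has finite sets $\mathcal J$ and $\mathcal K$ with $|\mathcal J|\le e^{nR}$ and $|\mathcal K|\le e^{nC}$. A seed $K$ is uniform on $\mathcal K$ and independent of $X^n\sim p^n$. The encoder draws a message $J\in\mathcal J$ from a kernel $p_{J|X^nK}$, and the decoder draws $\hat X^n$ from a kernel $p_{\hat X^n|JK}$.

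\begin{definition}
For $P\in[0,\infty)$, let $D^{(n)}(R,C,P)$ be the infimum of $\E[d_n(X^n,\hat X^n)]$ over all $(n,R,C)$ systems satisfying \eqref{eq:seq}. Let $D^*(R,C,P):=\inf_nD^{(n)}(R,C,P)$.
\end{definition}

Suppose that $\phi$ is \emph{subadditive}, meaning $\phi(\mu^m,\nu^m)\le m\phi(\mu,\nu)$ for all $m$. Repeating a system then shows that $D^{(mn)}\le D^{(n)}$. Hence $D^*=\lim_nD^{(n)}$ whenever this limit exists.

\begin{definition}\label{def:T}
Let $c:\mathcal X^2\to[0,\infty]$ be lower semicontinuous with $c(x,x)=0$. Let $g:[0,\infty]\to[0,\infty]$ be nondecreasing and lower semicontinuous with $g(0)=0$. The associated \emph{transport measure} is
\begin{align}
\phi(p^n,q):=n\min\{\E[g(c_n(Y^n,\hat X^n))]:\ Y^n\sim p^n,\ \hat X^n\sim q\}.
\end{align}
\end{definition}

Semicontinuity serves only to ensure that the minimum is attained \cite[Theorem 4.1]{Villani09}. The choice $g(a)=a$ gives the usual additive transport cost, which is subadditive. The choice $c(y,\hat x)=\|y-\hat x\|^2$ and $g(a)=a^{s/2}$ corresponds to the Wasserstein distance of order $s$ for the normalized Euclidean norm on blocks.

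\begin{definition}\label{def:D}
A \emph{divergence} assigns a value $\phi(\mu,\nu)\in[0,\infty]$ to every pair of distributions on a common Polish space, in such a way that $\phi(\mu,\mu)=0$ and $\phi(\mu\Lambda,\nu\Lambda)\le\phi(\mu,\nu)$ for every Markov kernel $\Lambda$.
\end{definition}

All $f$-divergences and R\'enyi divergences qualify, with the arguments in either order.

\subsection{Perfect Perception and Unlimited Common Randomness}

If $p_{\hat X^n}=p^n$ is required, the results of \cite{SLY15,Wagner22} apply. Under their regularity conditions the least distortion is
\begin{align}
\inf\{\E[d(X,\hat X)]:\ p_X=p_{\hat X}=p,\ X\mk U\mk\hat X,\ I(X;U)\le R,\ I(\hat X;U)\le R+C\}.\label{eq:perfect}
\end{align}
If instead $C=\infty$, the Blau--Michaeli function remains the answer for suitable measures that tensorize \cite{CYW22}.

\subsection{Quadratic Wasserstein Space}

For $d=c=\|\cdot\|^2$ and $g(a)=a$, \cite[Theorem 1]{QCYX25} states that
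\begin{align}
D^*(R,C,P)=\inf\ \E[\|X-\tilde X\|^2]+\Big[\Big(\sqrt{\E[\|Y-\tilde X\|^2]}-\sqrt P\Big)_+\Big]^2,\label{eq:quad}
\end{align}
where $p_X=p_Y=p$, $\E[X|\tilde X]=\tilde X$, $I(X;\tilde X)\le R$, and $I(Y;\tilde X)\le R+C$. The proof uses the explicit optimal decoder of \cite{FMM21}, which is special to this geometry. For $C=0$, one encoder is optimal for all $P$, whatever the source \cite{YWL22,QCYX25}. Such an encoder is said to provide a universal representation \cite{ZQCK21}.

\subsection{Divergence Constraints}

A total variation constraint on blocks is treated in \cite{Matsumoto18} for a model without a shared seed, and partial results with a seed are given in \cite{NGBH23}. Relative entropy is treated in \cite{XLCZ25,XLCYZ26} under the extra requirement that $\hat X^n$ be i.i.d. For a Gaussian source, those papers obtain explicit bounds that do not match.

\section{Coding Theorems}\label{sec:main}

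Both theorems are expressed through one function. For $P,Z\in[0,\infty]$, define
\begin{align}
D(R,C,P,Z):=&\inf\ \E[d(X,\hat X)]\label{eq:main}\\
&\mbox{s.t.}\quad X\mk U\mk(Y,\hat X),\quad U\mbox{ is finite-valued},\label{eq:c1}\\
&\hspace{0.3in}p_X=p,\quad I(X;U)\le R,\label{eq:c2}\\
&\hspace{0.3in}\Delta(Y)\le Z,\quad\Delta(Y|U)\le Z+R+C,\label{eq:c3}\\
&\hspace{0.3in}\E[c(Y,\hat X)]\le P.\label{eq:c4}
\end{align}
A tuple $(X,U,Y,\hat X)$ satisfying \eqref{eq:c1}--\eqref{eq:c4} is called \emph{admissible}. We need two specializations. The first is $Z=0$:
\begin{align}
\DT(R,C,P):=\inf\{\E[d(X,\hat X)]:\ &p_X=p_Y=p,\ X\mk U\mk(Y,\hat X),\nonumber\\
&I(X;U)\le R,\ I(Y;U)\le R+C,\ \E[c(Y,\hat X)]\le P\}.\label{eq:DT}
\end{align}
The second is $P=0$ with the Hamming cost $c(y,\hat x)=1\{y\ne\hat x\}$, which forces $Y=\hat X$:
\begin{align}
\DK(R,C,Z):=\inf\{\E[d(X,\hat X)]:\ &p_X=p,\ X\mk U\mk\hat X,\ I(X;U)\le R,\nonumber\\
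&\KL(p_{\hat X}\|p)+(I(\hat X;U)-R-C)_+\le Z\}.\label{eq:DK}
\end{align}

\begin{proposition}\label{prop:basic}
The function $D(R,C,P,Z)$ takes values in $[0,\bar d]$, is nonincreasing in each argument, and is jointly convex in finite arguments. It is continuous in $Z\in[0,\infty)$, and $\DK(R,C,\infty)=D(R)$. If $\mathcal X$ is finite, it suffices that $U$ take $2|\mathcal X|+3$ values.
\end{proposition}
\begin{IEEEproof}
The proof is in Appendix \ref{app:basic}.
\end{IEEEproof}

\subsection{Transport Measures}

\begin{theorem}\label{thm:T}
Let $\phi$ be a transport measure. If $g(a)=a$, then
\begin{align}
D^*(R,C,P)=\lim_{n\to\infty}D^{(n)}(R,C,P)=\DT(R,C,P).\label{eq:T1}
\end{align}
For general $g$,
\begin{align}
\lim_{n\to\infty}D^{(n)}(R,C,P)=\inf\{\E[\DT(R,C,A)]:\ \E[g(A)]\le P\},\label{eq:T2}
\end{align}
where $A$ ranges over random variables taking at most two values in $[0,\infty]$.
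\end{theorem}
\begin{IEEEproof}
We outline the argument; Appendix \ref{app:main} has the full proof. For the converse, let $Y^n\sim p^n$ be optimally coupled with $\hat X^n$, and let $T$ be a uniform time index. When $g(a)=a$, the tuple $(X(T),(J,K,T),Y(T),\hat X(T))$ is admissible in \eqref{eq:DT}. For general $g$ we first condition on the approximate value of $c_n(Y^n,\hat X^n)$. For achievability, each subcodebook soft-covers the source at rate $R$, and the whole codebook soft-covers $Y^n$ at rate $R+C$. The decoder generates $(Y^n,\hat X^n)$ jointly from the codeword, so the coupling that certifies \eqref{eq:seq} is built into the code.
\end{IEEEproof}

Only $Y$ is charged against the budget $R+C$ in \eqref{eq:DT}. The information $I(\hat X;U)$ may be larger, and $\hat X^n$ need not be i.i.d. The known formulas are recovered as follows.
\begin{enumerate}
\item If $P=0$ and $c$ vanishes only on the diagonal, then $\hat X=Y$ and \eqref{eq:DT} becomes \eqref{eq:perfect}.
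\item If $C=\infty$ and $\mathcal X$ is finite, then $U=\hat X$ is optimal and \eqref{eq:DT} is the Blau--Michaeli function.
\item Let $d=c=\|\cdot\|^2$. For an admissible tuple put $\tilde X:=\E[X|U]$. Then $\E[\|X-\hat X\|^2]=\E[\|X-\tilde X\|^2]+\E[\|\tilde X-\hat X\|^2]$, and the triangle inequality shows that $\DT$ is at least \eqref{eq:quad}. For the reverse inequality, take $U=\tilde X$, make $X$ and $Y$ conditionally independent given $U$, and place $\hat X$ on the segment from $Y$ to $\tilde X$.
\end{enumerate}
In the last item $U$ need not be finite-valued. For the squared error this is harmless, by the following \emph{quantization argument}. Let $U_k$ be refining finite quantizations that generate $U$. Keep the laws of $(U_k,X)$ and $(U_k,Y,\hat X)$, and make $X$ conditionally independent of $(Y,\hat X)$ given $U_k$. The constraints are preserved. The new correlation $\E[\E[X|U_k]^T\E[\hat X|U_k]]$ tends to the old one by martingale convergence in $L^2$.

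Condition \eqref{eq:dbar} cannot simply be dropped. Take a binary source with $0<H(X)<R<\ln2$, and let $d$ be $0$ on the diagonal and $\infty$ elsewhere. Then $\DT=0$, but a system with finite distortion needs $2^n$ messages.

\subsection{Divergences}

\begin{theorem}\label{thm:D}
There is a sequence $\delta_n\to0$, depending only on $(p,d,R,C)$, such that for every divergence $\phi$, every $n$, and every $P\ge0$,
\begin{align}
\left|D^{(n)}(R,C,P)-\inf_{(\mu,\nu):\,\phi(\mu,\nu)\le nP}\E_\nu\Big[\DK\Big(R,C,\frac1n\ln^+\frac{\dd\nu}{\dd\mu}\Big)\Big]\right|\le\delta_n.\label{eq:D}
\end{align}
For every $\epsilon>0$, the infimum changes by at most $\epsilon$ when $(\mu,\nu)$ is restricted to a finite set whose size depends only on $(p,d,R,C,\epsilon)$.
\end{theorem}
\begin{IEEEproof}
The full proof is again in Appendix \ref{app:main}. Let $q:=p_{\hat X^n}$. The converse shows that, given $\frac1n\ln^+\frac{\dd q}{\dd p^n}(\hat X^n)\approx z$, the distortion is essentially at least $\DK(R,C,z)$. For achievability, we start from an arbitrary pair $(\mu,\nu)$. We build a system and a kernel $\Lambda$ such that $\mu\Lambda=p^n$ and $\nu\Lambda=q$ hold exactly, and then apply data processing.
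\end{IEEEproof}

The remaining optimization in \eqref{eq:D} concerns $\phi$ alone and involves no source blocks. It can be solved in the two standard regimes. In the first, the budget grows linearly with $n$.

\begin{corollary}\label{cor:lin}
Let $\phi$ be a subadditive divergence that is positive whenever $\mu\ne\nu$. Put
\begin{align}
\beta:=\sup\Big\{\frac{\KL(\nu\|\mu)}{\phi(\mu,\nu)}:\ 0<\phi(\mu,\nu)<\infty\Big\},\qquad\sup\emptyset:=0.
\end{align}
If $\beta<\infty$, then $D^*(R,C,P)=\DK(R,C,\beta P)$. If $\beta=\infty$ and $P>0$, then $D^*(R,C,P)=D(R)$ when $\phi$ is finite on some pair with $\nu\not\ll\mu$, and $D^*(R,C,P)=\lim_{Z\to\infty}\DK(R,C,Z)$ otherwise.
\end{corollary}
\begin{IEEEproof}
Write $F:=\DK(R,C,\cdot)$ and $S:=\frac1n\ln^+\frac{\dd\nu}{\dd\mu}$. It suffices to find the limit of the infimum in \eqref{eq:D}.

Let $\beta<\infty$. Every feasible pair has $n\E_\nu[S]\le\KL(\nu\|\mu)+1\le n\beta P+1$. Jensen's inequality gives $\E_\nu[F(S)]\ge F(\beta P+1/n)$, which tends to $F(\beta P)$. Conversely, fix a pair with $0<\phi(\mu,\nu)<\infty$ and let $m:=\lfloor nP/\phi(\mu,\nu)\rfloor$. The pair $(\mu^m,\nu^m)$ is feasible, and its $S$ converges in probability to $P\,\KL(\nu\|\mu)/\phi(\mu,\nu)$. Optimize over the fixed pair, or take $\mu=\nu$ if there is none.

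Let $\beta=\infty$ and $P>0$. If the fixed pair can be chosen with $\nu\not\ll\mu$, then $S=\infty$ with probability tending to one, and $F(\infty)=D(R)$ is the least value of $F$. Otherwise $S<\infty$ almost surely for every feasible pair, while the construction above makes $S$ arbitrarily large.
\end{IEEEproof}

The R\'enyi divergence $\KL_\alpha$ is additive and nondecreasing in its order $\alpha$ \cite{vEH14}. For $\alpha\in[1,\infty]$, the choice $\phi(\mu,\nu)=\KL_\alpha(\nu\|\mu)$ has $\beta=1$, the supremum being attained at $\mu=\Ber(1/2)$ and $\nu=\Ber(0)$. Thus
\begin{align}
D^*(R,C,P)=\DK(R,C,P)\quad\mbox{for relative entropy and all R\'enyi orders }\alpha\ge1.
\end{align}
On the other hand, $\KL_\alpha(\nu\|\mu)$ with $0<\alpha<1$ and $\KL_\alpha(\mu\|\nu)$ with any $\alpha>0$ are finite at $\mu=\Ber(0)$ and $\nu=\Ber(1/2)$. For these measures, every $P>0$ gives $D^*=D(R)$. The dichotomy is consistent with the representation of additive divergences as mixtures of R\'enyi divergences \cite{MPST21}, which we do not use.

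In the second regime, the budget for the whole block is fixed.

\begin{corollary}\label{cor:fixed}
Let $\phi$ be a divergence that is lower semicontinuous on pairs of Bernoulli distributions, such as an $f$-divergence. For $B\in[0,\infty)$, let $\tau:=\max\{t:\phi(\Ber(0),\Ber(t))\le B\}$. Then
\begin{align}
\lim_{n\to\infty}D^{(n)}(R,C,B/n)=(1-\tau)\DK(R,C,0)+\tau D(R).\label{eq:fixed}
\end{align}
\end{corollary}
\begin{IEEEproof}
The pair $(\Ber(0),\Ber(\tau))$ attains the right side in \eqref{eq:D}. Now take any feasible pairs $(\mu_n,\nu_n)$ and fix $z>0$. With $F$ and $S$ as above, the set $A_n:=\{S>z\}$ has $\mu_n(A_n)\le e^{-nz}$. Data processing and semicontinuity give $\limsup_n\nu_n(A_n)\le\tau$. Hence $\liminf_n\E_{\nu_n}[F(S)]\ge(1-\tau)F(z)+\tau F(\infty)$. Let $z\downarrow0$.
\end{IEEEproof}

For total variation, $\tau=B\wedge1$, so the tradeoff is the straight line between perfect perception and Shannon's limit. For $\KL(\nu\|\mu)$, we have $\tau=0$, so a bounded budget is worth nothing.

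\section{Gaussian and Binary Cases}\label{sec:ex}

In this section $C$, $P$, and $Z$ are finite.

\subsection{Gaussian Source}

Let $d$ be the squared error, and set
\begin{align}
\psi(a,b):=\sqrt{(1-e^{-2a})(1-e^{-2b})},\qquad k(\sigma):=\frac{\sigma^2-1}{2}-\ln\sigma.
\end{align}

\begin{theorem}\label{thm:G}
Let $p=\mathcal N(0,\mathrm{diag}(\gamma_1,\ldots,\gamma_L))$ with all $\gamma_\ell>0$. Then
\begin{align}
\DK(R,C,Z)=&\min_{r_\ell,r'_\ell\ge0,\ \sigma_\ell>0}\ \sum_{\ell=1}^L\gamma_\ell\big(1+\sigma_\ell^2-2\sigma_\ell\psi(r_\ell,r'_\ell)\big)\\
&\mbox{s.t.}\quad\sum_\ell r_\ell\le R,\quad\sum_\ell k(\sigma_\ell)\le Z,\quad\sum_\ell\big(k(\sigma_\ell)+r'_\ell\big)\le Z+R+C.
\end{align}
\end{theorem}
\begin{IEEEproof}
Take $(X,U,\hat X)$ feasible in \eqref{eq:DK}. Since $\Delta(\hat X)<\infty$, the vector $\hat X$ is square-integrable. Define the parameters by
\begin{align}
\E[\hat X_\ell^2]=\gamma_\ell\sigma_\ell^2,\quad\E[\mathrm{Var}(X_\ell|U)]=\gamma_\ell e^{-2r_\ell},\quad\E[\mathrm{Var}(\hat X_\ell|U)]=\gamma_\ell\sigma_\ell^2e^{-2r'_\ell}.
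\end{align}
Apply the Gaussian maximum entropy bound to $h(X|U)$, $h(\hat X)$, and $h(\hat X|U)$. This gives
\begin{align}
I(X;U)\ge\sum_\ell r_\ell,\quad\Delta(\hat X)\ge\sum_\ell k(\sigma_\ell),\quad\Delta(\hat X|U)\ge\sum_\ell\big(k(\sigma_\ell)+r'_\ell\big).
\end{align}
By the Markov chain and the Cauchy--Schwarz inequality, $\E[X_\ell\hat X_\ell]\le\gamma_\ell\sigma_\ell\psi(r_\ell,r'_\ell)$. This proves the lower bound. All of these inequalities are equalities for
\begin{align}
X_\ell=\sqrt{\gamma_\ell}\big(\sqrt{1-e^{-2r_\ell}}\,U_\ell+e^{-r_\ell}N_\ell\big),\qquad
\hat X_\ell=\sigma_\ell\sqrt{\gamma_\ell}\big(\sqrt{1-e^{-2r'_\ell}}\,U_\ell+e^{-r'_\ell}N'_\ell\big),
\end{align}
where the $U_\ell$, $N_\ell$, and $N'_\ell$ are independent standard Gaussian variables. The quantization argument completes the proof.
\end{IEEEproof}

For $p=\mathcal N(0,\gamma)$, a value $\sigma>1$ is never better than $\sigma=1$, so
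\begin{align}
\DK(R,C,Z)=\gamma\min_{\sigma\le1:\ k(\sigma)\le Z}\big\{1+\sigma^2-2\sigma\psi(R,R+C+Z-k(\sigma))\big\}.
\end{align}
This expression appears in \cite[Theorem 3]{XLCZ25} as a lower bound for i.i.d. reconstructions. In that setting it is not tight when $R>0$ and $Z$ is large \cite[Corollary 1]{XLCYZ26}. We now see that it is the exact answer once the i.i.d. requirement is removed.

For the same source and the quadratic cost, \cite[Theorem 2]{QCYX25} gives
\begin{align}
\DT(R,C,P)=\gamma e^{-2R}+\Big[\Big(\sqrt{\gamma(2-e^{-2R}-2\psi(R,R+C))}-\sqrt P\Big)_+\Big]^2.
\end{align}
This is a convex nonincreasing function of $\sqrt P$. By \eqref{eq:T2} and Jensen's inequality, normalized Wasserstein balls of a given radius yield the same limit for every order $s\ge1$.

\subsection{Binary Source}

Let $p$ be uniform on $\{-1,1\}$, let $d$ and $c$ both be the Hamming distance, and let $g(a)=a$. For $a\in[0,1]$, put
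\begin{align}
\iota(a):=\ln2-H_b\Big(\frac{1+a}2\Big)=\sum_{j\ge1}\frac{a^{2j}}{2j(2j-1)}.
\end{align}
The series shows that $\iota(\cdot)$ and $\iota(\sqrt{\cdot})$ are both increasing and convex.

\begin{theorem}\label{thm:B}
In this setting,
\begin{align}
1-2D^*(R,C,P)=&\max_{\theta,a_0,a_1,b_0,b_1\in[0,1]}\ (1-\theta)a_0b_0+\theta a_1\label{eq:bin}\\
&\mbox{s.t.}\quad(1-\theta)\iota(a_0)+\theta\iota(a_1)\le R,\nonumber\\
&\hspace{0.3in}(1-\theta)\iota(b_0)+\theta\iota(b_1)\le R+C,\quad\theta(1-b_1)\le2P.\nonumber
\end{align}
\end{theorem}
\begin{IEEEproof}
For a tuple feasible in \eqref{eq:DT}, let $A:=|\E[X|U]|$, $B:=|\E[Y|U]|$, and $\hat B:=B\vee|\E[\hat X|U]|$. Then
\begin{align}
1-2\E[d(X,\hat X)]\le\E[A\hat B],\quad\E[\iota(A)]\le R,\quad\E[\iota(B)]\le R+C,\quad\E[\hat B-B]\le2P.\label{eq:AB}
\end{align}
Let $V\in\{0,1\}$ satisfy $\Pp(V=1|U)=(\hat B-B)/(1-B)$, with $0/0:=0$. Then $\E[A\hat B]=\E[(1-V)AB+VA]$ and $\E[V(1-B)]\le2P$. Put $\theta:=\Pp(V=1)$. Let $a_0,b_0$ be the root mean squares of $A,B$ given $V=0$, and let $a_1,b_1$ be their means given $V=1$. By Jensen's inequality these numbers are feasible in \eqref{eq:bin}. By the Cauchy--Schwarz inequality their objective is at least $\E[A\hat B]$.

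Conversely, let $U:=(V,W)$, where $V\sim\Ber(\theta)$ and $W$ is an independent uniform sign. Given $U$, draw $X$ and $Y$ independently with means $a_VW$ and $b_VW$. Set $\hat X:=Y$ if $V=0$, and $\hat X:=W$ if $V=1$. This tuple attains \eqref{eq:bin}, and Theorem \ref{thm:T} applies.
\end{IEEEproof}

The optimal code thus shares time between a perceptually perfect decoder and a deterministic one, with different rates in the two phases. This rules out universal representations, even at $C=0$.

\begin{proposition}\label{prop:univ}
Let $0<R\le R+C<\ln2$, $a:=\iota^{-1}(R)$, $b:=\iota^{-1}(R+C)$, and $0<2P<1-b$. Suppose that a sequence of encoders with rates $(R,C)$ admits decoders whose distortion tends to $D(R)=(1-a)/2$. Then any decoders for the same encoders that satisfy \eqref{eq:seq} obey
\begin{align}
\liminf\E[d_n(X^n,\hat X^n)]\ge\frac{1-a(b+2P)}2>D^*(R,C,P).
\end{align}
\end{proposition}
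\begin{IEEEproof}
Apply \eqref{eq:AB} to $(X(T),(J,K,T),Y(T),\hat X(T))$. This tuple is admissible by \eqref{eq:single1} and \eqref{eq:single2} below, with $\pi_0=1$. The variable $A$ depends only on the encoder. The first decoders force $\liminf\E[A]\ge a$, while convexity gives $\E[A^2]\le a^2$. Hence $A\to a$ in $L^2$. For the second decoders, $\E[B]\le b$, so $\E[A\hat B]\le a(b+2P)+o(1)$.

In \eqref{eq:bin}, the point $a_0=a_1=a$, $b_0=b_1=b$, $\theta=2P/(1-b)$ has value $a(b+2P)$. Increase $a_1$ and decrease $a_0$ so that the first constraint stays tight. The objective has derivative $\theta(1-b)>0$ with respect to $a_1$, so this point is not optimal.
\end{IEEEproof}

\section{Conclusion}\label{sec:concl}

The sequence-level tradeoff with limited common randomness is governed by the function \eqref{eq:main} for all transport measures and all divergences in the sense of Definitions \ref{def:T} and \ref{def:D}. Quadratic geometry is not needed for single-letterization. It does matter for universality, as the binary source shows.

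Our results are confined to memoryless sources, and we give no rate of decay for $\delta_n$. Perception measures outside the two families, such as kernel discrepancies and the Fisher divergence, are not covered.

\appendices

\section{Proof of Proposition \ref{prop:basic}}\label{app:basic}

We first show that slightly violated constraints can be repaired at small cost, uniformly in $(P,Z)$. The converse also relies on this.

\begin{lemma}\label{lem:repair}
Fix $R$, $C$, and $\epsilon>0$. There is $\eta>0$ such that the following holds for all $P,Z\in[0,\infty]$. Suppose that a tuple satisfies \eqref{eq:c1}, \eqref{eq:c4}, and
\begin{align}
\Delta(X)\le\eta,\quad\Delta(X|U)\le R+\eta,\quad\Delta(Y)\le Z+\eta,\quad\Delta(Y|U)\le Z+R+C+\eta.
\end{align}
If $R=0$, suppose also that $\Delta(X|U)=0$. Then $\E[d(X,\hat X)]\ge D(R,C,P,Z)-\epsilon$.
\end{lemma}
\begin{IEEEproof}
Choose $\lambda\in(0,1)$ with $\lambda\bar d\le\epsilon/2$. Assume first that $Z=0$ or $Z\ge Z_0$, where $Z_0>0$ is fixed.

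Define $a:\mathcal X\to[0,1]$ by $a\,p_X=p\wedge p_X$, where $\wedge$ is the minimum of measures. If $Z=0$, define $b$ by $b\,p_Y=p\wedge p_Y$; otherwise let $b\equiv1$. Let $G\in\{0,1\}$ equal $1$ with conditional probability $a(X)b(Y)$ given the tuple. Pinsker's inequality gives $\delta:=\Pp(G=0)\le\sqrt{2\eta}$. Since the weight factorizes, the chain \eqref{eq:c1} persists given $G=1$. We can write
\begin{align}
p-\Pp(X\in\cdot\,,G=1)=v\,p,\qquad0\le v\le1,\quad\int v\,\dd p=\delta.
\end{align}
If $Z=0$, define $w$ from $Y$ in the same way. Otherwise let $w\equiv\delta$.

Put $\theta:=\lambda+(1-\lambda)\delta$, and form a new tuple as follows. With probability $1-\theta=(1-\lambda)(1-\delta)$, draw from the old tuple conditioned on $G=1$. With probability $\theta$, give $U$ a new value, draw $X$ and $Y$ independently with the respective $p$-densities
\begin{align}
v':=\frac{\lambda+(1-\lambda)v}\theta,\qquad w':=\frac{\lambda+(1-\lambda)w}\theta,
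\end{align}
and set $\hat X:=Y$. The new tuple satisfies \eqref{eq:c1} and \eqref{eq:c4}. It has $p_X=p$, and also $p_Y=p$ if $Z=0$.

For $A\in\{X,Y\}$, the old tuple obeys
\begin{align}
(1-\delta)\Delta(A|U,G=1)\le\Delta(A|U,G)\le\Delta(A|U)+H_b(\delta),
\end{align}
and the same holds with $U$ omitted. Convexity and $v\le1$ give $\theta\,\KL(v'p\|p)\le(1-\lambda)\delta\ln(1/\delta)\le(1-\lambda)H_b(\delta)$, and likewise for $w'$. Hence each of $\Delta(X|U)$, $\Delta(Y|U)$, and $\Delta(Y)$ satisfies
\begin{align}
\mbox{new value}\le(1-\lambda)\big(\mbox{old value}+2H_b(\delta)\big).
\end{align}
If $R>0$, the new tuple is therefore admissible once $\eta+2H_b(\delta)\le\lambda(R\wedge Z_0)$. If $R=0$, then $X$ is independent of $(Y,\hat X)$ in both tuples. In that case we replace the new $U$ by a constant, and $\eta+2H_b(\delta)\le\lambda Z_0$ suffices.

The new distortion exceeds the old one by at most $\iint d(x,y)\,\theta v'(x)w'(y)\,p(\dd x)p(\dd y)$. Moreover,
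\begin{align}
\theta v'(x)w'(y)\le\lambda+\big[v(x)+w(y)+v(x)w(y)/\lambda\big].
\end{align}
The bracket is at most $3/\lambda$ and has integral $2\delta+\delta^2/\lambda$. By \eqref{eq:dbar}, its integral against $d$ tends to zero with $\eta$, uniformly over the tuples. So the increase in distortion is at most $\epsilon$ for small $\eta$.

Finally, let $\eta_0$ be a valid choice for $Z=0$. Take $Z_0:=\eta_0/2$ and $\eta\le\eta_0/2$. If $0<Z<Z_0$, the tuple meets the hypotheses for $Z=0$ with $\eta_0$. Its distortion is then at least $D(R,C,P,0)-\epsilon\ge D(R,C,P,Z)-\epsilon$.
\end{IEEEproof}

We turn to the proposition. In the \emph{trivial tuple}, $U$ is constant, $X$ and $Y$ are independent with law $p$, and $\hat X=Y$. It is always admissible and has distortion $\bar d$. Monotonicity is clear.

To \emph{mix} two tuples, choose one of them at random and record the choice in $U$. This averages $\Delta(X|U)$, $\Delta(Y|U)$, $\E[c]$, and $\E[d]$, while $\Delta(Y)$ is at most averaged. Convexity follows, and with it continuity in $Z\in(0,\infty)$. Continuity at $Z=0$ follows from Lemma \ref{lem:repair}, because a tuple admissible for some $Z\le\eta$ meets its hypotheses for $Z=0$.

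Data processing gives $\DK(R,C,\infty)\ge D(R)$. The reverse inequality is immediate for $R=0$. For $R>0$, take a code from Shannon's coding theorem \cite{PW25}, and let $U$ consist of its message and a uniform time index. That theorem applies because \eqref{eq:dbar} provides a letter $x_0$ with $\E[d(X,x_0)]<\infty$.

The cardinality bound is Carath\'eodory's theorem applied to the $2|\mathcal X|+2$ quantities $p_X$, $p_Y$, $H(X|U)$, $H(Y|U)$, $\E[c]$, and $\E[d]$.

\section{Proofs of Theorems \ref{thm:T} and \ref{thm:D}}\label{app:main}

Throughout this appendix, $R$ and $C$ are fixed. In statements about divergences, $c$ is the Hamming cost.

\subsection{Achievability}

We use the soft-covering lemma in the following form \cite[Section VII]{Cuff13}. Let $(U,A)$ be a pair with $U$ finite-valued. Draw $M_n$ independent codewords from $p_U^n$, where $\liminf\frac1n\ln M_n>I(U;A)$, and send a uniformly chosen one through $p_{A|U}^n$. Then the expected total variation distance between the output law and $p_A^n$ tends to zero.

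\begin{lemma}\label{lem:ach}
Fix $P,Z\in[0,\infty]$ and $\epsilon>0$. For all large $n$ there is an $(n,R,C)$ system with $|\mathcal J|\le1\vee(e^{nR}/n)$ whose decoder outputs a sequence $Y^n$ together with $\hat X^n$, such that
\begin{align}
c_n(Y^n,\hat X^n)\le P\ \mbox{a.s.},\qquad p_{Y^n}\le e^{nZ}p^n,\qquad\E[d_n(X^n,\hat X^n)]\le D(R,C,P,Z)+\epsilon.
\end{align}
The middle condition is void if $Z=\infty$. If $C<\infty$, then $|\mathcal K|=\lfloor e^{nC}\rfloor$.
\end{lemma}
\begin{IEEEproof}
\textbf{Step 1 (Creating slack):} Fix $\lambda\in(0,1/2)$. Take an admissible tuple whose distortion is within $\lambda$ of the infimum, and mix it with the trivial tuple, giving the latter weight $\lambda$. The result has distortion $D_0\le D(R,C,P,Z)+\lambda+\lambda\bar d$. Every inequality in \eqref{eq:c2}--\eqref{eq:c4} with a positive finite right side is now strict. If $C=\infty$, replace it by a finite number exceeding $I(Y;U)$. If $R=0$, then $X$ is independent of $(Y,\hat X)$, and we replace $U$ by a constant.

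\textbf{Step 2 (Choosing a codebook):} Let $M:=\lfloor e^{nR}/n\rfloor-1$, or $M:=1$ if $R=0$, and let $N:=\lfloor e^{nC}\rfloor$. Draw codewords $U^n(j,k)$, $(j,k)\in[M]\times[N]$, independently from $p_U^n$. Given the codebook, define a law $Q$ as follows: $(J,K)$ is uniform, and $(X^n,Y^n,\hat X^n)$ is the output of $p^n_{XY\hat X|U}$ on input $U^n(J,K)$. Put $\xi_k:=\dd Q_{X^n|K=k}/\dd p^n$ and $\zeta:=\dd Q_{Y^n}/\dd p^n$, and introduce the weights
\begin{align}
a(x^n,k):=1\wedge\frac1{\xi_k(x^n)},\qquad b(y^n,\hat x^n):=\Big(1\wedge\frac{e^{nZ}}{\zeta(y^n)}\Big)1\{c_n(y^n,\hat x^n)\le P\}.
\end{align}
The first factor of $b$ is omitted if $Z=\infty$. We claim that each of the three factors has mean tending to one, under $Q$ averaged over the codebook.

The quantity $1-\E_Q[a]$ is the average over $k$ of the total variation distance between $Q_{X^n|K=k}$ and $p^n$. Its mean tends to zero by soft covering, and it is zero if $R=0$. When $Z=0$, the same reasoning with all $MN$ codewords handles the first factor of $b$. The indicator is handled by the law of large numbers if $0<P<\infty$, and equals one almost surely otherwise.

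There remains the first factor of $b$ when $0<Z<\infty$. Let $f(y^n|u^n)$ and $f(y^n)$ be the densities of $p^n_{Y|U}$ and $p_Y^n$ with respect to $p^n$. Condition on $(J,K)$, on the selected codeword $U^n$, and on $Y^n$. The other codewords are independent of these variables, so the conditional mean of $\zeta(Y^n)$ is at most $f(Y^n|U^n)/(MN)+f(Y^n)$. Now $1\wedge s^{-1}\ge(1+s)^{-1}$, and the right side is convex in $s$. By Jensen's inequality, the mean of the factor is at least
\begin{align}
\E\bigg[\Big(1+\frac{f(Y^n|U^n)}{MNe^{nZ}}+\frac{f(Y^n)}{e^{nZ}}\Big)^{-1}\bigg],\qquad(U^n,Y^n)\sim p_{UY}^n.
\end{align}
This tends to one by the law of large numbers, because $\Delta(Y|U)<Z+R+C$ and $\Delta(Y)<Z$. The claim follows.

Thus $\E_Q[ab]\ge1-\lambda$ with probability tending to one over the codebook. By Markov's inequality, $\E_Q[d_n]\le D_0+\lambda$ with probability at least $\lambda/(D_0+\lambda)$. For large $n$, fix a codebook with both properties.

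\textbf{Step 3 (Completing to an exact system):} The measure $\tilde Q:=(1-\lambda)ab\,Q$ has mass $1-\theta$, where $\lambda\le\theta\le2\lambda$. Under $\tilde Q$, the source $X^n$ is conditionally independent of $(Y^n,\hat X^n)$ given $(J,K)$, since the weight factorizes. In addition,
\begin{align}
\tilde Q_{X^nK}\le p^n\otimes p_K,\qquad\tilde Q_{Y^n}\le(1-\lambda)e^{nZ}p^n.\label{eq:dom}
\end{align}
On input $(x^n,k)$, the encoder sends $j\in[M]$ with probability equal to the density of $\tilde Q((X^n,K)\in\cdot\,,J=j)$ with respect to $p^n\otimes p_K$. These probabilities sum to at most one by \eqref{eq:dom}. With the remaining probability it sends $0$. On receiving $j\ne0$, the decoder samples from $\tilde Q_{Y^n\hat X^n|J=j,K=k}$. The joint law of the system on $\{J\ne0\}$ is then exactly $\tilde Q$.

On receiving $0$, the decoder outputs $\hat X^n=Y^n$, drawn independently of everything else. It uses the law $(p^n-\tilde Q_{Y^n})/\theta$ if $Z=0$, and the law $p^n$ otherwise. If $R=0$, the encoder's probabilities do not depend on $x^n$, so the decoder simulates the encoder and no message is needed.

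By construction $c_n\le P$ almost surely. If $Z=0$, then $p_{Y^n}=p^n$. If $0<Z<\infty$, then $p_{Y^n}\le((1-\lambda)e^{nZ}+\theta)p^n\le e^{nZ}p^n$ for large $n$. On $\{J=0\}$, the pair $(X^n,\hat X^n)$ has a sub-probability law of mass $\theta$ that is dominated by $\lambda^{-1}p^n\otimes p^n$. Therefore
\begin{align}
\E[d_n]\le D_0+\lambda+2\lambda\bar d+\frac1\lambda\int|d_n-\bar d|\,\dd(p^n\otimes p^n).
\end{align}
The integral tends to zero by \eqref{eq:dbar} and the law of large numbers in $L^1$. Choosing $\lambda$ small proves the lemma.
\end{IEEEproof}

For large $n$, a fixed number of such systems can be mixed with arbitrary probabilities into one $(n,R,C)$ system. Systems whose decoder ignores its input may be included. The encoder picks a system and signals its index; if $R=0$, the decoder picks. The systems share one seed if $C<\infty$ and use separate seeds otherwise.

\emph{Transport measures.} Let $A$ be feasible in \eqref{eq:T2}. For each value $s$ of $A$, take the system of Lemma \ref{lem:ach} with $(P,Z)=(s,0)$, and mix these systems according to the law of $A$. Then $Y^n\sim p^n$ and $\E[g(c_n)]\le\E[g(A)]\le P$. The distortion is at most $\E[\DT(R,C,A)]+\epsilon$. This proves the upper bound in \eqref{eq:T2}.

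\emph{Divergences.} Let $F:=\DK(R,C,\cdot)$ and fix $\epsilon>0$. By Proposition \ref{prop:basic}, $F$ is bounded, monotone, and continuous on $[0,\infty)$. So there are $\omega>0$ and an integer $m\ge1$ such that
\begin{align}
F(z)\le F(z+2\omega)+\epsilon\quad(0\le z<\infty),\qquad F((m-1)\omega)\le\lim_{z\to\infty}F(z)+\epsilon.\label{eq:grid}
\end{align}
For $i\in[m]$, let system $i$ be given by Lemma \ref{lem:ach} with $(P,Z)=(0,(i-1)\omega)$. Its output law satisfies $q_i\le e^{n(i-1)\omega}p^n$; in particular $q_1=p^n$. Let system $\infty$, with output law $q_\infty$, be given by the lemma with $(P,Z)=(0,\infty)$. These systems do not depend on $\phi$ or on the perception budget. Take $n$ so large that they exist, that they can be mixed, and that $\kappa:=e^{-n\omega}\le1/2$.

Let $(\mu,\nu)$ be any pair with $\phi(\mu,\nu)\le nP$, and put $S:=\frac1n\ln^+\frac{\dd\nu}{\dd\mu}$. Partition the underlying space into the cells
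\begin{align}
B_i:=\{i\omega\le S<(i+1)\omega\}\ \ (0\le i<m),\quad B_m:=\{m\omega\le S<\infty\},\quad B_\infty:=\{S=\infty\}.
\end{align}
Write $\mu_i:=\mu(B_i)$ and $\nu_i:=\nu(B_i)$. Then $\mu_\infty=0$, and $\mu_i\le e^{-ni\omega}\nu_i$ for $i\in[m]$. Consequently $\sum_{i=1}^m\mu_iq_i\le\kappa p^n$ and $\mu_0\ge1-\kappa$. It follows that
\begin{align}
q_0:=\frac1{\mu_0}\Big(p^n-\sum_{i=1}^m\mu_iq_i\Big)
\end{align}
is a probability measure with $(1-\kappa)p^n\le q_0\le p^n/(1-\kappa)$. Hence $q_0=(1-\kappa)p^n+\kappa r$ for a probability measure $r\le3p^n$. Let system $0$ run system $1$ with probability $1-\kappa$, and otherwise output an independent sample from $r$. Its output law is $q_0$, and its distortion is at most $F(0)+\epsilon+3\kappa\bar d$.

Now run system $i$ with probability $\nu_i$, for $i\in\{0,\ldots,m,\infty\}$, and call the resulting output law $q$. Let $\Lambda$ be the kernel that maps each point of $B_i$ to $q_i$. Then $\mu\Lambda=p^n$ and $\nu\Lambda=q$, so $\phi(p^n,q)\le nP$. By \eqref{eq:grid}, the distortion of system $i$ is at most $F(S)+2\epsilon+3\kappa\bar d$ at every point of $B_i$. Thus
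\begin{align}
D^{(n)}(R,C,P)\le\E_\nu[F(S)]+2\epsilon+3\bar de^{-n\omega},
\end{align}
which is one half of \eqref{eq:D}, with the required uniformity.

The pair $((\mu_i),(\nu_i))$ on $m+2$ points is feasible by data processing. Whenever $\nu_i>0$, the number $\frac1n\ln^+(\nu_i/\mu_i)$ lies in the range of values that defines $B_i$. By \eqref{eq:grid}, passing to this pair changes the objective by at most $\epsilon$. This proves the last assertion of Theorem \ref{thm:D}.

\subsection{Converse}

\begin{lemma}\label{lem:conv}
For all $\epsilon,\pi_0>0$ there is $n_0$ with the following property. Consider an $(n,R,C)$ system with $n\ge n_0$, and a sequence $Y^n$ such that $X^n\mk(J,K)\mk(Y^n,\hat X^n)$. Let $E$ be an event determined by $(Y^n,\hat X^n)$ with $\Pp(E)\ge\pi_0$. Suppose that $P,Z\in[0,\infty]$ satisfy
\begin{align}
\E[c_n(Y^n,\hat X^n)|E]\le P,\qquad\Pp(Y^n\in\cdot\,,E)\le e^{nZ}p^n,
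\end{align}
the second condition being void if $Z=\infty$. Then $\E[d_n(X^n,\hat X^n)|E]\ge D(R,C,P,Z)-\epsilon$.
\end{lemma}
\begin{IEEEproof}
All quantities below are computed conditionally on $E$. The Markov chain survives this conditioning, because $E$ depends only on $(Y^n,\hat X^n)$. Let $T$ be uniform on $[n]$ and independent of everything else, and put $U:=(J,K,T)$. Then $(X(T),U,Y(T),\hat X(T))$ satisfies \eqref{eq:c1} and \eqref{eq:c4}.

Let $\eta_n:=\frac1n\ln(1/\pi_0)$. The conditional law of $(X^n,K)$ is at most $\pi_0^{-1}p^n\otimes p_K$, so $\Delta(X^n)\le\Delta(X^n|K)\le n\eta_n$. Similarly, $\Delta(Y^n)\le n(Z+\eta_n)$. Relative entropy with respect to a product measure is superadditive over the coordinates, and it is convex. Therefore
\begin{align}
\Delta(X(T))&\le\eta_n,&\Delta(X(T)|U)&\le\tfrac1n\big(\Delta(X^n|K)+H(J)\big)\le R+\eta_n,\label{eq:single1}\\
\Delta(Y(T))&\le Z+\eta_n,&\Delta(Y(T)|U)&\le\tfrac1n\big(\Delta(Y^n)+H(J,K)\big)\le Z+R+C+\eta_n.\label{eq:single2}
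\end{align}
If $R=0$, then $J$ is constant and $X^n$ is independent of $(K,Y^n,\hat X^n)$, so $\Delta(X(T)|U)=0$. Lemma \ref{lem:repair} applies as soon as $\eta_n\le\eta$.
\end{IEEEproof}

Consider any $(n,R,C)$ system satisfying \eqref{eq:seq}, with output law $q$. We treat the two theorems together.
\begin{itemize}
\item For a transport measure, generate $Y^n\sim p^n$ from $\hat X^n$ through an optimal coupling. Put $S:=c_n(Y^n,\hat X^n)$ and $F:=\DT(R,C,\cdot)$.
\item For a divergence, put $Y^n:=\hat X^n$, $S:=\frac1n\ln^+\frac{\dd q}{\dd p^n}(\hat X^n)$, and $F:=\DK(R,C,\cdot)$.
\end{itemize}
Fix $\epsilon>0$, and let $m:=\lfloor\bar d/\epsilon\rfloor+1$ and $\pi_0:=\epsilon/m$. Since $F$ is monotone with values in $[0,\bar d]$, the sets $\{s:i\epsilon\le F(s)<(i+1)\epsilon\}$ partition $[0,\infty]$ into at most $m$ intervals. In each nonempty interval $I$, choose $s_I\in I$ such that $\Pp(S\in I,\ S>s_I)\le\pi_0$. Let $E_I:=\{S\in I,\ S\le s_I\}$.

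If $\Pp(E_I)\ge\pi_0$, then Lemma \ref{lem:conv} applies to $E_I$. Its parameters $(P,Z)$ are $(s_I,0)$ for a transport measure and $(0,s_I)$ for a divergence. For $n\ge n_0$ it gives
\begin{align}
\E[d_n|E_I]\ge F(s_I)-\epsilon\ge\E[F(S)|E_I]-2\epsilon.
\end{align}
The events $E_I$ with $\Pp(E_I)\ge\pi_0$ have total probability at least $1-2m\pi_0=1-2\epsilon$. Since $d_n\ge0$, we conclude that
\begin{align}
\E[d_n(X^n,\hat X^n)]\ge\E[F(S)]-2\epsilon(1+\bar d).\label{eq:spectrum}
\end{align}
Here $n_0$ depends neither on the system nor on the perception budget.

For a divergence, $n_0$ does not depend on $\phi$ either, and the pair $(p^n,q)$ is feasible in \eqref{eq:D}. So \eqref{eq:spectrum} is the remaining half of Theorem \ref{thm:D}.

For a transport measure, we have $\E[g(S)]\le P$. The mean of the integrable vector $(g(S),F(S))$ is a convex combination of finitely many of its values. Optimizing the weights is a linear program with two constraints, normalization and the budget, so two values suffice. Hence $\E[F(S)]$ is at least the right side of \eqref{eq:T2}, and \eqref{eq:T2} is proved. If $g(a)=a$, that right side equals $\DT(R,C,P)$ by convexity and monotonicity. Subadditivity then gives \eqref{eq:T1}.

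\end{document}
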